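\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathcal A}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\MM}{\mathcal M}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\pair}{\mathsf P}
\newcommand{\ee}{\varepsilon}
\newcommand{\cc}{\mathbf c}
\newcommand{\es}{\varnothing}
\title{Gelfand models for classical Weyl groups\\ without the quasiparabolic hypothesis}
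\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Zhang classified the Gelfand models of finite irreducible Coxeter groups that are induced from quasiparabolic subgroups, using linear characters that extend to parabolic subgroups.
We remove the hypothesis on the subgroups for $B_n$ and $D_n$ with $n\geq69$, and both hypotheses for $S_n$ with $n\geq66$.
The symmetric group has exactly four monomial models, and type $D$ acquires no new ones.
Type $B$ has exponentially many, among which the four quasiparabolic models are exactly those whose induction lattices carry integral $W$-graphs.
We also construct a canonical Gelfand $W$-graph on induction lattices for every $D_{4r}$, where no quasiparabolic model exists.
\end{abstract}
\noindent\textit{Keywords:} Weyl group; Gelfand model; monomial character; quasiparabolic set; canonical basis; $W$-graph.

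\section{Introduction}

Let $\Gamma_W$ be the sum of the irreducible complex characters of a finite group $W$.
A representation with this character is called a Gelfand model, and the best known ones are induced from linear characters of subgroups.
Inglis, Richardson, and Saxl \cite{IRS} found such a model for $S_n$, and Baddeley \cite{Baddeley} treated wreath products.
Caselli \cite{Caselli} and Caselli and Fulci \cite{CF} constructed and decomposed a model for every classical Weyl group.
Our concern is to find all models.

Each summand of a model is multiplicity-free.
The multiplicity-free permutation characters of $S_n$ were determined by Wildon \cite{Wildon} and by Godsil and Meagher \cite{GM}.
For $n\geq66$, Turek \cite{Turek} listed all subgroups of $S_n$ from which some character induces to a multiplicity-free character.
These results concern one summand at a time and do not say which summands fit together.

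Earlier classifications of whole models restrict the subgroups to those suited to Hecke algebras.
Rains and Vazirani \cite{RV} introduced quasiparabolic subgroups, and Marberg \cite{Marberg} developed their canonical bases and $W$-graphs.
Marberg and Zhang classified the models built from centralizers of perfect involutions \cite{MZperfect}, and obtained Gelfand $W$-graphs in the classical types other than $D_{2m}$ \cite{MZgraphs}.
The closest work to ours is that of Zhang \cite{Zhang}, who allowed all quasiparabolic subgroups and thereby reached $D_{4r+2}$, but not $D_{4r}$.
His proofs in the classical types depend on Lu's list of quasiparabolic subgroups \cite{Lu}.

We work with the following classes.
A \emph{datum} $(H,\tau)$ is any subgroup $H\leq W$ with any linear character $\tau$.
It \emph{affords} the \emph{term} $\Ind_H^W\tau$.
A \emph{monomial model} is a set of terms with sum $\Gamma_W$, and a \emph{realization} is a choice of a datum for each term.
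As in \cite{Zhang}, models are counted as sets of characters.
A datum is \emph{real} if $\tau(H)\subseteq\{\pm1\}$, and its \emph{natural lattice} is then $\Z W\otimes_{\Z H}\Z_\tau$.
For a Coxeter group $W$, a datum is \emph{extendable} if, up to conjugacy, $H$ lies in a standard parabolic subgroup $W_J$ and $\tau$ extends to a linear character of $W_J$.
Extendable data are real.
A model is real, or extendable, if it has a realization of that kind.
The \emph{quasiparabolic models} of \cite{Zhang} are the extendable models in which every $H$ can also be taken quasiparabolic in $W_J$.

\begin{theorem}[Classification and Hecke realization]\label{thm:main}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For $n\geq66$, the group $S_n$ has exactly four monomial models. Exactly two of them are real.
\item For $n\geq69$, the numbers of extendable models, with arbitrary subgroups, are as follows. The last column is Zhang's count.
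\[
\begin{array}{c|c|c}
W&\text{extendable}&\text{quasiparabolic}\\ \hline
S_n&2&2\\
B_n,\ n\text{ even}&2^{\lceil n/4\rceil+1}&4\\
B_n,\ n\text{ odd}&3\cdot2^{\lfloor n/4\rfloor+2}&4\\
D_n,\ n\text{ odd}&2&2\\
D_n,\ n\equiv2\pmod4&4&4\\
D_n,\ 4\mid n&0&0
\end{array}
\]
\item For the groups in (ii), an extendable model is quasiparabolic if and only if it has an extendable realization all of whose natural lattices carry integral $W$-graphs.
\item For every even $n\geq4$, including $4\mid n$, the group $D_n$ has a monomial model with quasiparabolic subgroups in which every natural lattice deforms to a Hecke module with a bar operator, a canonical basis, and an integral canonical $W$-graph.
\end{enumerate}
\end{theorem}

The models are listed in Theorems~\ref{thm:A}, \ref{thm:B}, \ref{thm:D}, and \ref{thm:graph}.
No computer calculation is used in our arguments.
Parts (i)--(iii) make no claim about the finitely many smaller ranks.
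The thresholds come from Turek's theorem, and we do not assert that they are sharp.
Zhang's completeness proofs for the dihedral groups and for $H_4,F_4,E_6,E_7,E_8$ already allow arbitrary subgroups.
Thus the extendable models are now known for all but finitely many finite irreducible Coxeter groups.

We take two ideas from \cite{Zhang}: comparing row and column layers along a connected graph of partitions, and projecting a signed model to a symmetric group.
In types $B$ and $D$ we have no list of subgroups to consult.
We use instead all projections to bipartitions with a component of size at most three, and propagate the result by an affine identity.

Section~\ref{sec:prelim} fixes notation and states the results we quote.
Sections~\ref{sec:A}--\ref{sec:D} treat types $A$, $B$, and $D$ in turn, proving (i) and (ii).
Section~\ref{sec:hecke} proves (iii) and (iv).

\section{Preliminary}\label{sec:prelim}

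\subsection{Symmetric groups}

We identify characters of $S_n$ with symmetric functions as in \cite{Macdonald}, and write MF for multiplicity-free.
A prime denotes the transpose of a partition or the sign twist of a character.
Let $o_r(\lambda)$ be the number of odd rows of $\lambda$, and let
$o_c(\lambda)=o_r(\lambda')=\lambda_1-\lambda_2+\lambda_3-\cdots$.

Whenever $n$ and $k$ are given, put $q=n-2k$.
The sets $\{2j-1,2j\}$ with $j\leq k$ are the \emph{pairs}, and the last $q$ points of $[n]=\{1,\ldots,n\}$ form the \emph{tail}.
The group $\pair_k=S_2\wr S_k$ is generated by the elements $a_j=(2j-1,2j)$ and $b_{jl}=(2j-1,2l-1)(2j,2l)$.
Put
\[
 G_k=\pair_k\times S_q,\qquad \theta_k=1\boxtimes\sgn .
\]
For $n\geq5$ the groups $G_k$ are pairwise nonconjugate.

The trivial character of $\pair_k$ induces the sum $\EE_k$ of all $s_\lambda$ with $\lambda\vdash2k$ and $o_r(\lambda)=0$.
For $k\geq2$ the other three linear characters induce $\EE_k'$, $\FF_k$, and $\FF_k'$.
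Here $\FF_k$ is the sum of the Schur functions with Frobenius symbol $(\alpha_1,\alpha_2,\ldots\mid\alpha_1-1,\alpha_2-1,\ldots)$, over strict partitions $\alpha$ of $k$ \cite[I.8, Example 6]{Macdonald}.
By Pieri's rule, $(G_k,\theta_k)$ affords
\[
 R_q=\EE_ke_q=\sum_{\lambda\vdash n,\ o_r(\lambda)=q}s_\lambda .
\]

\begin{lemma}\label{lem:notMF}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $k,q\geq2$, then $\EE_kh_q$ is not MF.
\item If $k\geq5$ and $q\geq2$, then neither $\FF_kh_q$ nor $\FF_ke_q$ is MF. Hence $\theta_k$ and $\sgn\theta_k$ are the only linear characters of $G_k$ that induce MF characters.
\item No character induced from a subgroup of $S_n$ with at least three orbits is MF.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), the partition $(n-2,2)$ arises from both $(2k)$ and $(2k-2,2)$.
In (ii), $\FF_k$ contains $(k,3,1^{k-3})$ and $(k-1,4,2,1^{k-5})$.
The partition $(k,4,2,1^{k-4})$ is obtained from each by adding two cells in different rows and columns.
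Lengthening its first row, or its first column, by $q-2$ gives the repeated constituent.
Part (iii) holds because a product of three Schur functions of positive degree is never MF \cite[Remark 3.5(a)]{Stembridge}.
\end{proof}

We need only the following coarsening of Turek's list.

\begin{proposition}[Turek {\cite[Theorem 1.2]{Turek}}]\label{prop:Turek}
Let $n\geq66$, and suppose that some character of $H\leq S_n$ induces to an MF character.
Up to conjugacy, one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item $A_a\times A_{n-a}\leq H\leq S_a\times S_{n-a}$ with $0\leq a\leq n/2$.
\item $A_c\times A_m\times A_m\leq H\leq S_c\times(S_m\wr S_2)$ with $c+2m=n$, $c\geq0$, $m\geq2$. If $c\geq2$, then $H$ projects onto both direct factors.
\item $A_m\times A_m\times A_m\leq H\leq S_m\wr S_3$ with $n=3m$.
\item $H=G_k$ or $H=G_k\cap A_n$, with $k\geq3$.
\item $A_{n-a}\leq H\leq L\times S_{n-a}$ and $H$ projects onto $L\leq S_a$. Here $L$ is $\pair_2$, $\pair_3$, $\pair_4$, or one of $\mathrm{AGL}_1(5)$, $\mathrm{PGL}_2(5)$, $\mathrm{AGL}_3(2)$, $\mathrm{P\Gamma L}_2(8)$, of degrees $5,6,8,9$.
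\end{enumerate}
\end{proposition}

\subsection{Signed permutations}

We regard subsets of $[n]$ as vectors in $\F_2^n$, and put $\langle X,Y\rangle=(-1)^{|X\cap Y|}$.
Let $f_Y$ change the signs of the coordinates in $Y$, and let $N$ be the group of all $f_Y$.
Then $B_n=N\rtimes S_n$, with simple generators $s_0=f_{\{1\}}$ and $s_i=(i,i+1)$.
Write $p:B_n\to S_n$ for the projection.
Put $\ee(f_Yw)=(-1)^{|Y|}$ and $\delta=\sgn\circ p$, so that $D_n=\Ker\ee$.
Conjugation by $s_0$ is the diagram automorphism $\diamond$ of $D_n$.

We write the irreducible character of $B_n$ indexed by $(\alpha,\beta)$ as $s_\alpha\otimes s_\beta$.
For $|X|=|\beta|$, its $\langle X,\cdot\rangle$-eigenspace for $N$ affords the character $s_\alpha\otimes s_\beta$ of $S_{X^c}\times S_X$.

To a real datum $(H,\tau)$ of $B_n$ we attach
\[
 P=p(H),\quad K=\{Y:f_Y\in H\},\quad V=K^\perp,\quad
 \Sigma=\{X:\langle X,Y\rangle=\tau(f_Y)\text{ for all }Y\in K\}.
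\]
Thus $\Sigma$ is a $P$-invariant coset of $V$.
For $X\in\Sigma$, let $P_X$ be its stabilizer and define
\[
 \tau_X(w)=\tau(f_Yw)\langle X,Y\rangle\qquad(w\in P_X,\ f_Yw\in H).
\]
None of these objects changes when the datum is conjugated by an element of $N$.

\begin{lemma}\label{lem:pieces}
Each $\tau_X$ is a linear character of $P_X$, and
\begin{equation}\label{eq:pieces}
 \Ind_H^{B_n}\tau=\sum_{X\in\Sigma/P}\Ind_{P_X}^{S_{X^c}\times S_X}\tau_X .
\end{equation}
Moreover:
\begin{enumerate}[label=(\roman*)]
\item if $w\in P$ fixes $X_1,X_2,X_3\in\Sigma$, then $\tau_{X_1+X_2+X_3}(w)=\tau_{X_1}(w)\tau_{X_2}(w)\tau_{X_3}(w)$;
\item if $w\in P_X$ is an involution and $Z\in V$, then $\tau_{X+Z+wZ}(w)=\tau_X(w)$;
\item replacing $\tau$ by $\ee\tau$ replaces each $X\in\Sigma$ by $X^c$, with the same character $\tau_X$.
\end{enumerate}
\end{lemma}
\begin{proof}
As an $N$-module, $\Ind_H^{HN}\tau$ is a sum of lines, one for each $X\in\Sigma$.
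The stabilizer $N\rtimes P_X$ of such a line acts by a character that restricts to $\langle X,\cdot\rangle$ on $N$ and agrees with $\tau$ on its intersection with $H$.
Its restriction to $P_X$ is therefore $\tau_X$, and inducing to $B_n$ gives \eqref{eq:pieces}.
Parts (i) and (iii) follow from the definition.
For (ii), take $f_Yw\in H$.
Its square is $f_{Y+wY}$, so $\langle Z+wZ,Y\rangle=\langle Z,Y+wY\rangle=1$.
\end{proof}

We call the summand of \eqref{eq:pieces} indexed by $X$ the \emph{piece} of $X$.

\subsection{The standard terms in types $B$ and $D$}

Given $k$, an \emph{atom} is a pair or a single point of the tail.
A set is \emph{straight} if it is a union of atoms, and $Q_k$ is the space of straight sets.
A straight set has \emph{type} $(i,r)$ if it consists of $i$ pairs and $r$ tail points.
Let $C_k\leq D_{2k}$ be generated by $\pair_k$ and the $f_Y$ with $Y$ a pair.
We also write $\theta_k$ for $\theta_k\circ p$.
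The datum $(C_k\times S_q,\theta_k)$ has $\Sigma=Q_k$ and $\tau_X=\theta_k$ throughout.
In $B_n$ it therefore affords
\begin{equation}\label{eq:Theta}
 \Theta_k=\sum_{i=0}^k\sum_{r=0}^q\EE_{k-i}e_{q-r}\otimes\EE_ie_r,
 \qquad\text{and}\qquad \sum_k\Theta_k=\Gamma_{B_n}.
\end{equation}
Let $\Phi_k$ be the character that it affords in $D_n$.

Suppose $n=2m$.
Then $s_\lambda\otimes s_\lambda$ restricts to $D_n$ as a sum of two \emph{degenerate} characters $[\lambda,\pm]$, which $\diamond$ interchanges.
We take $[\lambda,+]$ to be the one with the larger value at $a_1\cdots a_m$.
Define $\eta:C_m\to\{\pm1\}$ by $\eta(f_Yw)=(-1)^{|Y|/2}$.
Put $E_m=\Ker\eta$ and $\Psi=\Ind_{C_m}^{D_n}\eta$, so that $\Ind_{E_m}^{D_n}1=\Phi_m+\Psi$.

\begin{proposition}[{\cite[Section 2.4 and Lemma 5.2]{Zhang}}, after \cite{MZperfect}]\label{prop:Dchars}
The sum of the $\Phi_k$ contains every nondegenerate irreducible character of $D_n$ once.
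If $n=2m$, the degenerate constituents of $\Phi_k$ are the characters $[\lambda,(-1)^m]$ with $2o_r(\lambda)=q$, each occurring once, and $\Psi=\sum_{\lambda\vdash m}[\lambda,+]$.
\end{proposition}

\subsection{Hecke modules and $W$-graphs}

Let $\A=\Z[v^{\pm1}]$ and $a=v-v^{-1}$.
The Hecke algebra of $(W,S)$ has generators $T_s$ satisfying the braid relations and $T_s^2=1+aT_s$.
Its bar involution inverts $v$ and each $T_s$.
A \emph{bar operator} on a module is a compatible antilinear involution.
Suppose it is unitriangular on a basis $\{m_x\}$ with respect to a height function $h$.
Then there is a unique \emph{canonical basis} of bar-invariant vectors
\[
 \cc_x\in m_x+\sum_{h(y)<h(x)}v^{-1}\Z[v^{-1}]\,m_y ;
\]
see \cite{KL} or \cite[Lemma 7.1]{Zhang}.

An \emph{integral $W$-graph} is a module with a basis $\{\cc_x\}$, labels $I(x)\subseteq S$, and integers $\omega(x,y)$ such that
\begin{equation}\label{eq:graph}
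 T_s\cc_x=\begin{cases}v\cc_x,&s\notin I(x),\\
 -v^{-1}\cc_x+\sum_{s\notin I(y)}\omega(x,y)\cc_y,&s\in I(x).\end{cases}
\end{equation}
It is \emph{canonical} if its basis is a canonical basis.
A $\Z W$-lattice \emph{carries} the graph if it is isomorphic to the specialization at $v=1$.
The $v$-eigenspace of $T_s$ is spanned by the $\cc_x$ with $s\notin I(x)$, since $T_s$ acts by $-v^{-1}$ modulo their span.
For the same reason, these vectors span the fixed lattice of $s$ at $v=1$.

We use quasiparabolic sets, in the sense of \cite[Section 2]{RV}, only through quoted results.

\section{Type A Coxeter group}\label{sec:A}

We have $\EE_2=h_4+s_{22}$, and $s_{22}$ is induced from a character $\zeta$ of $A_4$ of order three.
Hence, for every $n\geq4$, the following are monomial models of $S_n$:
\[
 \mathcal R=\{R_q\}_q,\qquad
 \mathcal R^*=(\mathcal R\setminus\{R_{n-4}\})\cup\{h_4e_{n-4},\ s_{22}e_{n-4}\}.
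\]
The first is the model of \cite{IRS}, and it is extendable.

\begin{theorem}\label{thm:A}
For $n\geq66$, the monomial models of $S_n$ are $\mathcal R$, $\mathcal R^*$, and their sign twists.
In any realization of $\mathcal R$ or $\mathcal R^*$, the datum affording $R_q$ is conjugate to $(G_k,\theta_k)$.
The datum affording $s_{22}e_{n-4}$ is conjugate to $(A_4\times S_{n-4},\zeta\boxtimes\sgn)$.
In particular, only $\mathcal R$ and its sign twist are real.
\end{theorem}

These four models are distinct: $\mathcal R^*$ has one more term than $\mathcal R$, and both have $\sgn$ as a term but not the trivial character.

\subsection{Deep partitions}

Call $\lambda\vdash n$ \emph{deep} if it contains $(4,3,2,1)$, satisfies $\lambda_1,\lambda_1'\leq n-10$, and has $|\lambda_1-\lambda_1'|\geq3$.

\begin{lemma}\label{lem:deep}
Let $n\geq66$, and let $\Ind_H^{S_n}\tau$ be an MF term with a deep constituent.
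Up to conjugacy, $H$ is $G_k$ or $G_k\cap A_n$ with $k\geq5$, and $\tau$ is the restriction of $\theta_k$ or $\sgn\theta_k$.
The term is $R_q$ or $R_q'$ for the first group, and $R_q+R_q'$ for the second.
\end{lemma}
\begin{proof}
We go through Proposition~\ref{prop:Turek}.
If $H$ contains $A_{n-9}$, then $\tau$ is trivial on it, and every constituent has a row or column of length at least $n-9$.
This excludes (e), and also (a), (b), (d) when $a\leq4$, $m\leq4$, $k\leq4$, respectively.

In the remaining cases of (a)--(c), the displayed product of alternating groups lies in $[H,H]$.
Indeed, alternating groups of degree at least five are perfect, and $[S_c,A_c]=A_c$.
So each constituent $\lambda$ occurs in a product of $j$ complete and $3-j$ elementary symmetric functions, for some $j$.
Pieri's rule gives $\lambda_{j+1}\leq3-j$, and $\lambda$ is not deep.

There remains (d) with $k\geq5$.
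Here $[\pair_k,\pair_k]$ is perfect, so $[H,H]=[G_k,G_k]$ and $\tau$ extends to $G_k$.
The term is $\chi$ or $\chi+\chi'$, where $\chi$ is induced from such an extension.
If $q\geq2$, apply Lemma~\ref{lem:notMF}(ii).
If $q\leq1$, the only further possibilities for $\chi$ are $\FF_kh_q$ and its sign twist.
All their constituents satisfy $|\lambda_1-\lambda_1'|\leq2$.
\end{proof}

\begin{lemma}\label{lem:large}
Let $n\geq66$.
After a sign twist if necessary, every realization of a monomial model contains a conjugate of $(G_k,\theta_k)$ for each $k\geq8$.
\end{lemma}
\begin{proof}
Among the data of the form described in Lemma~\ref{lem:deep} with tail size $q$, let $x_q$ count those where $\tau$ is the restriction of $\theta_k$.
Let $y_q$ count those where it is the restriction of $\sgn\theta_k$.
A datum on $G_k\cap A_n$ is counted by both.
Every deep $\lambda$ gives the equations
\[
 x_{o_r(\lambda)}+y_{o_c(\lambda)}=1,\qquad x_{o_c(\lambda)}+y_{o_r(\lambda)}=1 .
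\]
For $0\leq q\leq n-16$ with $q\equiv n\pmod2$, the following partitions are deep:
\[
\begin{array}{c|c|c}
&\lambda&(o_r,o_c)\\ \hline
n\text{ odd}&\bigl(\tfrac{n+q-4}2,\tfrac{n-q-4}2,2,2\bigr)&(1,q)\\[2pt]
n\text{ even},\ q>0&\bigl(\tfrac{n+q-4}2,\tfrac{n-q-2}2,2,1\bigr)&(2,q)\\[2pt]
n\text{ even},\ q=0&\bigl(\tfrac n2-3,\tfrac n2-3,2,2,1,1\bigr)&(2,0)\text{ or }(4,0).
\end{array}
\]
Their equations force $(x_q,y_q)$ to be $(1,0)$ for all $q\leq n-16$, or $(0,1)$ for all such $q$.
\end{proof}

\subsection{The remaining terms}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Normalize as in Lemma~\ref{lem:large}.
The terms not yet found have sum $\sum_{k\leq7}\EE_ke_{n-2k}$, so all their constituents have at least $n-14$ rows.
Let $(H,\tau)$ afford one of them, say $\chi$.

\emph{Step 1: the subgroup.}
Suppose that fifteen disjoint transpositions generate a group $T$ with $T\cap H=1$.
Then $\chi|_T$ contains the regular character, so $\chi$ shares a constituent with $h_2^{15}h_1^{n-30}$.
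Such a constituent has at most $n-15$ rows, a contradiction.

Such a group $T$ exists in each of the following cases of Proposition~\ref{prop:Turek}.
\begin{itemize}
\item If $H$ has two disjoint invariant sets of size at least $15$, use transpositions joining them.
\item In (b) with $c\leq14$, and in (c), we have $m\geq22$. Use transpositions joining two blocks.
\item In (d) with $q\leq14$, use $(2,3),(4,5),\ldots,(30,31)$.
\end{itemize}
In every other case, $A_{n-a}\leq H\leq L\times S_{n-a}$ with $a\leq14$ and $H$ projecting onto $L\leq S_a$.
The group $L$ is symmetric, alternating, $S_m\wr S_2$, $\pair_k$, or one of the four groups of degree $5,6,8,9$.

If $\tau$ were trivial on $H\cap S_{n-a}$, some constituent would have a row of length at least $n-14$, as well as at least $n-14$ rows.
This is impossible.
Hence $H=L\times S_{n-a}$ and $\tau=\tau_1\boxtimes\sgn$, so $\chi=\psi e_{n-a}$ with $\psi=\Ind_L^{S_a}\tau_1$.

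\emph{Step 2: cancelling the tail.}
The functions $s_\mu e_{n-|\mu|}$ with $|\mu|\leq14$ are linearly independent.
Indeed, each has a unique constituent with fewest rows, and deleting the first column of that constituent recovers $\mu$.
Therefore the characters $\psi$ of the remaining terms have sum $\sum_{k\leq7}\EE_k$.
Each $\psi$ has $a=2k$ and is a subsum of $\EE_k$.

\emph{Step 3: splitting $\EE_k$.}
Suppose $\tau_1\neq1$.
It is not the restriction of $\sgn$, since then $\psi$ would contain $(1^{2k})$.
The only other possibilities are these.
\begin{itemize}
\item $L=S_k\wr S_2$, and $\psi$ contains $(2k-1,1)$ or its transpose.
\item $L=\pair_k$, and $\psi$ contains $(k+1,1^{k-1})$ or its transpose.
\item $L=A_4$, and $\psi=s_{22}$.
\end{itemize}
The first two produce an odd row.
So every $\psi$ other than $s_{22}$ has $\tau_1=1$ and contains $h_{2k}$.
It follows that each $\EE_k$ is a single $\psi$, except that $\EE_2$ may split as $h_4+s_{22}$.

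Finally, let $\psi=\EE_k$.
Then $[S_{2k}:L]=(2k-1)!!$, which gives $L=\pair_k$ for $k\leq2$.
For $k\geq3$, the index excludes the symmetric and alternating groups, as well as $\mathrm{PGL}_2(5)$ and $\mathrm{AGL}_3(2)$, of indices $6$ and $30$.
The permutation character of $S_k\wr S_2$ has only constituents with at most two rows, whereas $\EE_k$ contains $(2^k)$.
Thus $L=\pair_k$ again.
\end{proof}

\section{Type B Coxeter group}\label{sec:B}

The functions $i$ and $r$, taken modulo two, are linear forms on $Q_k$.
A \emph{splitting form} for $k$ is a form $\phi$ in the following list:
\[
 i\quad(k\text{ odd});\qquad
 r\quad(n\text{ odd, and }k=0\text{ or }q=1);\qquad
 i+r\quad(k\text{ even},\ q=1).
\]
Each satisfies $\phi([n])=1$.
Write $\Theta_k=\Theta_k^{\phi,0}+\Theta_k^{\phi,1}$ by separating the summands of \eqref{eq:Theta} according to the value of $\phi$.

\begin{theorem}\label{thm:B}
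Let $n\geq3$.
For each $k$, choose either the term $\Theta_k$, or the two terms $\Theta_k^{\phi,0},\Theta_k^{\phi,1}$ for a splitting form $\phi$.
The resulting set and its twist by $\delta$ are extendable models of $B_n$.
For $n\geq69$ there are no others.
\end{theorem}

Different choices give different models.
For even $n$, there are two options for each of the $\lceil n/4\rceil$ odd values of $k$.
For odd $n$, there are two options at $k=0$, three at $q=1$, and two for each of the $\lfloor n/4\rfloor$ other odd values of $k$.
With the twist, this gives the numbers in Theorem~\ref{thm:main}.
The four models that split no $\Theta_k$ with $k\neq1$ are the quasiparabolic ones \cite[Theorem 4.1]{Zhang}.

\begin{proof}[Proof of existence]
Let $Y_\phi$ be $\{2,4,\ldots,2k\}$, the tail, or their union, according as $\phi$ is $i$, $r$, or $i+r$.
Then $\langle X,Y_\phi\rangle=(-1)^{\phi(X)}$ on $Q_k$.
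The group
\[
 H_{k,\phi}=\langle C_k\times S_q,\ f_{Y_\phi}\rangle
\]
contains $C_k\times S_q$ with index two.
By Lemma~\ref{lem:pieces}, its characters $\theta_k$ and $\ee\theta_k$ afford $\Theta_k^{\phi,0}$ and $\Theta_k^{\phi,1}$.
If $\phi=i$, both extend to the parabolic subgroup $B_{2k}\times S_q$, as does $\theta_k$ on $C_k\times S_q$ for any $k$.
Otherwise $\theta_k$ is the restriction of $\delta$ or of $1$, and both extend to $B_n$.
\end{proof}

\begin{example}
In $B_5$, the terms $\Theta_0,\Theta_1,\Theta_2$ have degrees $32,160,120$.
They can be halved in one, one, and two ways, respectively.
The construction gives $24$ extendable models, of which four are quasiparabolic.
\end{example}

\subsection{Projections with a small component}

We prove completeness in a form that also serves type $D$.
Let $n\geq69$, and let $\MM$ be an extendable realization of a model of $B_n$ or $D_n$.
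Regard its members as data of $B_n$, which we may conjugate in $B_n$.
The characters they afford in $B_n$ have sum
\begin{equation}\label{eq:total}
 \Gamma_{B_n}\quad\text{in type }B,\qquad
 \Gamma_{B_n}+\Delta\quad\text{in type }D,\qquad
 \text{where }\Delta=\sum_{\lambda\vdash n/2}s_\lambda\otimes s_\lambda .
\end{equation}
Here $\Delta=0$ for odd $n$.
In particular, every piece with $|X|\neq n/2$ is MF.
The twisted families $\ee\MM$ and $\delta\MM$ are again extendable realizations.

Call a datum \emph{mixed} if it comes from a parabolic subgroup of $D_n$ with a factor $D_2$, and the character differs on the two generators of that factor.
Every other datum is extendable in $B_n$.
For such a datum, $\tau$ agrees with $1$ or $\ee$ on $H\cap N$, so $\Sigma$ contains $\es$ or $[n]$.

Let $\beta\vdash j\leq3$.
The \emph{$\beta$-component} of a piece is the coefficient of $s_\beta$ in its second tensor factor.
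The nonzero $\beta$-components of all the pieces form a family $\MM_\beta$ with sum $\Gamma_{S_{n-j}}$.
If $\beta$ is a row or a column, Frobenius reciprocity shows that each is induced from a real linear character of the image of $P_X$ in $S_{X^c}$.
Since $n-j\geq66$, Theorem~\ref{thm:A} gives the following for such $\beta$.
\begin{quote}
$(*)$\quad The data of $\MM_\beta$ are conjugate to $(\pair_l\times S_{n-j-2l},\theta_l)$, one for each $l$, or else to the sign twists of all of these.
\end{quote}
In the first case we say that $\MM_\beta$ has \emph{row type}.

\begin{lemma}\label{lem:ends}
For every datum of $\MM$, the set $\Sigma$ contains $\es$ or $[n]$.
\end{lemma}
\begin{proof}
Only mixed data need attention.
They have $H\leq D_2\times S_{n-2}$.
If $K=0$, then $\Sigma$ contains every set.
Otherwise $\Sigma$ consists of the sets that meet $\{1,2\}$ in one point.
The group $P_{\{1\}}$ fixes $2$, so $(*)$ for $\beta=(1)$ shows that it is a conjugate of $\pair_{(n-2)/2}$ on the last $n-2$ points.
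It is normal in $P$, so $P$ preserves its pairing.
Take $X=\{1,x,y\}$ with $x,y>2$ in different pairs.
Then $P_X$ has at least three orbits on $X^c$, contrary to Lemma~\ref{lem:notMF}(iii).
\end{proof}

By $(*)$ for $\MM_\es$ and $(\ee\MM)_\es$, we may now assume that each datum has $P=G_k$ for some $k$.
The data with a given $k$ form \emph{layer} $k$.
Exactly one of them has $\es\in\Sigma$, and exactly one has $[n]\in\Sigma$.
So each layer has one or two members.

\begin{lemma}\label{lem:straight}
If $X\in\Sigma$ and $|X|\leq3$ or $|X^c|\leq3$, then $X$ is straight.
No datum is mixed.
\end{lemma}
\begin{proof}
Passing to $\ee\MM$ if necessary, assume $|X|\leq3$.
Suppose that $X$ separates $d\geq1$ pairs, meaning that it contains exactly one point of each.
Then $X+a_jX\in V$ is a pair for some $j$, so $V$ contains all pairs.

\emph{Case $d<k$ and $q\geq1$.}
By adding pairs to $X$, move all unseparated pairs to $X^c$ if $X^c$ meets the tail, and to $X$ otherwise.
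The stabilizer now has at least three orbits on that side, while the other side has at most three points.
This contradicts Lemma~\ref{lem:notMF}(iii).

\emph{Case $q=0$.}
Here $d<k$, and $\Sigma=V$ because $[n]\in V$.
Let $b\in\pair_k$ interchange a separated pair and an unseparated one.
Then $X+bX\in\Sigma$ consists of two points from different pairs.
Its piece has the form $gh_2\otimes g_1+ge_2\otimes g_2$, where $\{g_1,g_2\}=\{h_2,e_2\}$ and $g$ is induced from a linear character of $\pair_{k-2}$.
By Lemma~\ref{lem:notMF}, $gh_2$ and $ge_2$ are not both MF.

\emph{Case $d=k$.}
Let $X$ contain $r\leq3-k$ tail points.
Then $P_X\cong S_k\times S_r\times S_{q-r}$, with $S_k$ acting on both sides.
The piece is $\sum_{\nu\vdash k}s_\nu g\otimes s_{\nu^*}\tilde g$, where $g\in\{h_{q-r},e_{q-r}\}$, $\tilde g\in\{h_r,e_r\}$, and $\nu^*$ is $\nu$ or $\nu'$.
Choose $\nu=(k)$ if $g=h_{q-r}$, and $\nu=(1^k)$ otherwise.
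Since $k=1$ or $r\leq1$, the product $s_{\nu^*}\tilde g$ contains some row or column $\beta$.
The $\beta$-component is then induced from the trivial or the sign character of $S_k\times S_{q-r}$.
This contradicts $(*)$.

By the proof of Lemma~\ref{lem:ends}, a mixed datum has every singleton in $\Sigma$.
It also has $k\geq1$, because $P$ is intransitive.
So it would have a small set that is not straight.
\end{proof}

\begin{lemma}\label{lem:tail}
Suppose $k\geq1$ and $q\geq2$.
Every subset $Z$ of the tail lies in $V$, and $\tau_{X+Z}=\tau_X$ on $P_X\cap P_Z$ for all $X\in\Sigma$.
\end{lemma}
\begin{proof}
If $\tau$ extended to $B_n$, then $\tau_\es$ or $\tau_{[n]}$ would be the trivial or the sign character of $G_k$, contrary to $(*)$.
So, up to conjugacy, $H$ lies in a proper standard parabolic subgroup.
Its elements therefore change no signs on some orbit $O$ of $G_k$.
The two assertions follow for subsets of $O$.
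If $O$ were $[2k]$, then $\Sigma$ would contain $\{1\}$ or its complement, contrary to Lemma~\ref{lem:straight}.
\end{proof}

\subsection{The shape of a layer}

\begin{lemma}\label{lem:layer}
Each layer is of one of two kinds.
Either it is \emph{whole}, with one datum and $\Sigma\supseteq Q_k$.
Or it is \emph{split} by a splitting form $\phi$, with two data for which $\Sigma\cap Q_k$ is $\phi^{-1}(0)$ and $\phi^{-1}(1)$.
\end{lemma}
\begin{proof}
Let $n_k(i,r)$ count the data in layer $k$ for which $\Sigma$ contains the sets of type $(i,r)$.
The corresponding piece is a tensor product whose first factor is induced from $\pair_{k-i}\times S_{q-r}$.
By Lemma~\ref{lem:straight}, only type $(1,1)$ contributes to $\MM_{(2,1)}$.
Its second factor is $h_2h_1$ or $e_2h_1$, each of which contains $s_{21}$ once.
So $(*)$ holds for $\beta=(2,1)$ as well.
Counting the members of $\MM_{(1)}$, of $\MM_{(2,1)}$, and of $\MM_{(2)}$ and $\MM_{(1,1)}$ together gives
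\begin{equation}\label{eq:counts}
\begin{gathered}
 n_k(0,1)=1\quad(q\geq1),\qquad n_k(1,1)=1\quad(k,q\geq1),\\
 n_k(1,0)+n_{k-1}(0,2)=2\quad(k\geq1).
\end{gathered}
\end{equation}
An affine subspace of $\F_2^d$ that contains all vectors of weight one is the whole space or the set of vectors of odd weight.

Suppose $k\geq1$ and $q\geq2$.
By Lemma~\ref{lem:tail}, each $\Sigma\cap Q_k$ is the preimage of an affine subspace of $\F_2^k$, whose coordinates are the pairs.
For the datum containing type $(1,1)$, this subspace contains the vectors of weight one.
If it is everything, the layer is whole.
Otherwise it consists of the odd vectors.
The datum then omits $\es$, so it contains $[n]$.
Thus $k$ is odd and there is a second datum.
The same argument for $\ee\MM$ shows that the second datum has exactly the even vectors.

For $k=0$, argue in the same way in $\F_2^n$, using $n_0(0,1)=1$.
For $q\leq1$, the first case gives $n_{k-1}(0,2)=1$, so $n_k(1,0)=1$.
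This settles $q=0$ in the same way.

Finally let $q=1$.
The map $(i,r):Q_k\to\F_2^2$ has four fibres.
If $\Sigma$ contains a type $(1,r)$ or $(k-1,r)$, then $V$ contains all sums of two pairs, so $\Sigma\cap Q_k$ is a union of fibres.
Types $(1,0)$ and $(1,1)$ both occur.
If the layer has one datum, it also contains $\es$, and the layer is whole.
If there are two data, neither contains more than two fibres, since three would span $Q_k$.

For odd $k$, the types $(k-1,1)$ and $(k-1,0)$ occur as well, by \eqref{eq:counts} for $\ee\MM$.
So all four fibres occur, two in each datum.
For even $k$, a datum containing type $(1,r)$ also contains $\es$ or $[n]$, where $i$ is even.
Hence types $(1,0)$ and $(1,1)$ belong to different data, and again all four fibres occur.
In both cases the data give complementary lines of $\F_2^2$ that separate $\es$ from $[n]$.
These are the level sets of a splitting form.
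\end{proof}

\subsection{The inducing characters}

Replacing $\MM$ by $\delta\MM$ if necessary, assume that $\MM_\es$ has row type.
Call a straight set $X\in\Sigma$ \emph{standard} if $\tau_X$ is the restriction of $\theta_k$.

\begin{lemma}\label{lem:standard}
For every datum, every straight set in $\Sigma$ is standard.
\end{lemma}
\begin{proof}
Let $w\in G_k$ be an involution that interchanges two atoms $\xi,\xi'$ and fixes the other atoms.
We claim that
\begin{equation}\label{eq:swap}
 \tau_{X+\xi+\xi'}(w)=\tau_X(w)\qquad\text{whenever }X\in\Sigma\text{ and }wX=X.
\end{equation}
This is Lemma~\ref{lem:pieces}(ii) with $Z=\xi$, unless the layer is split and $\phi(\xi)=1$.
In that case the number of atoms with $\phi=1$ is odd.
So there is a third such atom $\xi''$, and we take $Z=\xi+\xi''$.

\emph{Step 1: types $(0,0)$ and $(0,1)$.}
Layer $2$ has no splitting form, so it is whole.
Its empty set is standard, and by Lemma~\ref{lem:tail} so are its sets of type $(0,1)$.
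Hence $\MM_{(1)}$ has row type.
All sets of types $(0,0)$ and $(0,1)$, in all layers, are therefore standard.

\emph{Step 2: a pair inside $X$.}
Let $X$ have type $(1,r)$ in layer $k$, with $r\leq1$, and let it contain the $j$th pair.
Layer $k-1$ has a datum containing type $(0,r)$, and hence type $(0,r+2)$.
By Step 1 and \eqref{eq:swap}, the second factor of its piece of type $(0,r+2)$ is $e_{r+2}$.
This piece supplies the member of $\MM_{(1^{r+2})}$ with subgroup $\pair_{k-1}\times S_{q-r}$.
If $\tau_X(a_j)=-1$, the piece of $X$ would supply a second member with that subgroup.
Thus $\tau_X(a_j)=1$.

\emph{Step 3: types $(1,0)$ and $(1,1)$.}
Suppose that $\MM_{(2)}$ does not have row type.
Work in layer $2$, with pairs $\xi_1,\xi_2$, and let $t$ transpose a two-element subset $Z$ of the tail.
By Step 2 and our supposition,
\[
 \tau_{\xi_1}(a_1)=1,\qquad \tau_{\xi_2}(a_1)=-1,\qquad \tau_{\xi_1}(t)=\tau_{\xi_2}(t)=1 .
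\]
Put $X=\xi_1+\xi_2+Z$.
Lemma~\ref{lem:pieces}(i), applied to $\es,\xi_1,\xi_2$, and Lemma~\ref{lem:tail} give $\tau_X(a_1)=\tau_X(t)=-1$.
Also $\tau_X(b_{12})=1$ by \eqref{eq:swap}.
The second factor of the piece of $X$ is then $(\EE_2h_2)'$, which is not MF.
So $\MM_{(2)}$ has row type.
Lemma~\ref{lem:tail} in layer $2$ shows that $\MM_{(2,1)}$ has row type too.
With Step 2, all sets of types $(1,0)$ and $(1,1)$ are standard.

\emph{Step 4: the general set.}
Suppose that $\Sigma\cap Q_k$ is $Q_k$ or $\phi^{-1}(1)$, and let $X$ belong to it.
The group $P_X$ is generated by involutions $w$ which fix every atom or interchange two atoms.
To compute $\tau_X(w)$ we may assume, by \eqref{eq:swap}, that $w$ fixes every atom of $X$.

We write $X$ as a sum of an odd number of subsets of $X$ that lie in $\Sigma$ and have type $(i,r)$ with $i,r\leq1$.
In a whole layer, use the atoms of $X$, together with $\es$ if necessary.
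In a split layer, $X$ has an odd number of atoms with $\phi=1$; let $\xi_0$ be one of them.
Use these atoms, and write each remaining atom $\xi$ as $(\xi+\xi_0)+\xi_0$.
The set $\xi+\xi_0$ has type $(1,1)$, because $\phi$ is constant on pairs and on tail points.
All the summands are standard and fixed by $w$.
So Lemma~\ref{lem:pieces}(i) gives $\tau_X(w)=\theta_k(w)$.

In particular $[n]$ is standard in layer $2$, so $(\ee\MM)_\es$ has row type.
Applying the whole argument to $\ee\MM$ covers the data with $\Sigma\cap Q_k=\phi^{-1}(0)$.
\end{proof}

\begin{proof}[Proof of completeness in Theorem~\ref{thm:B}]
By Lemmas~\ref{lem:layer} and \ref{lem:standard}, the pieces of the straight sets in layer $k$ add up to $\Theta_k$.
Over all layers they add up to $\Gamma_{B_n}$.
In type $B$, equation \eqref{eq:total} leaves no room for other pieces.
So $\Sigma\subseteq Q_k$ for every datum, and the terms are as stated.
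\end{proof}

The subgroups are determined as well.

\begin{lemma}\label{lem:rigid}
Let $(H,\tau)$ be a real datum with $P=G_k$ and $\es\in\Sigma$, and suppose that all straight sets in $\Sigma$ are standard.
Then $\tau=\theta_k$.
If $\Sigma\supseteq Q_k$, then $H$ is $N$-conjugate to a subgroup of $C_k\times S_q$.
If $\Sigma=\phi^{-1}(0)$ for a splitting form $\phi$, then $H$ is $N$-conjugate to $H_{k,\phi}$.
\end{lemma}
\begin{proof}
The first assertion says that $\es$ is standard.
Suppose $\Sigma\supseteq Q_k$.
The group $N\rtimes G_k$ permutes the signed monomials $\pm x_\xi$, where $\xi$ is an atom and $x_\xi=\prod_{j\in\xi}x_j$.
If $f_Yw\in H$ and $w\xi=\xi$, then $\langle\xi,Y\rangle=\tau_\xi(w)\tau_\es(w)=1$.
So no $H$-orbit contains both $x_\xi$ and $-x_\xi$, and there is an $H$-stable choice of one sign for each atom.
An element of $N$ makes all these signs positive, and the stabilizer of the positive choice is $C_k\times S_q$.

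If $\Sigma=\phi^{-1}(0)$, apply this to $H_0=H\cap D_n$.
It has image $G_k$, its set $\Sigma$ is $\phi^{-1}(0)+\{\es,[n]\}=Q_k$, and all these sets are standard.
Thus $H_0$ is $N$-conjugate to $C_k\times S_q$.
Finally, $H=(H\cap N)H_0$ and $H\cap N=H_{k,\phi}\cap N$.
\end{proof}

\begin{remark}
The extension condition is essential to Theorem~\ref{thm:B}.
Without it, one may choose monomial models of $S_{n-j}$ and $S_j$ independently for each $j$, and induce their products from $B_{n-j}\times B_j$, twisting the second factor by $\ee$.
The row and column models alone give at least $4^{n-5}$ monomial models of $B_n$.
We do not classify those.
\end{remark}

\section{Type D Coxeter group}\label{sec:D}

\begin{theorem}\label{thm:D}
Let $n\geq69$.
If $n$ is odd, the extendable models of $D_n$ are $\{\Phi_k\}_k$ and its sign twist.
If $n=2m$ with $m$ odd, they are
\[
 \{\Phi_0,\ldots,\Phi_{m-1},\ \Phi_m+\Psi\}
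\]
and its three images under $\diamond$ and the sign twist.
If $4\mid n$, there are none.
\end{theorem}

These are exactly the quasiparabolic models of \cite[Theorem 5.1]{Zhang}, so only completeness has to be proved.

\begin{proof}
Let $\MM$ be an extendable realization, normalized as in Section~\ref{sec:B}.
Since $H\leq D_n$, we have $[n]\in V$, so every layer is whole.
The straight pieces add up to $\Gamma_{B_n}$.
By \eqref{eq:total}, the other pieces add up to $\Delta$.
In particular, any set in $\Sigma$ that is not straight has size $n/2$.

If $q\geq1$, adding a tail point to such a set would give another of a different size.
So $\Sigma=Q_k$ in these layers.
By Lemma~\ref{lem:rigid}, the datum is conjugate in $B_n$ to $(C_k\times S_q,\theta_k)$, and its term is $\Phi_k$ or $\Phi_k^\diamond$.
For odd $n$ these two characters coincide, and the proof is complete.

Let $n=2m$.
All of $\Delta$ must come from layer $m$.
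There a set that is not straight separates every pair, since otherwise adding a pair would change its size.
Hence $\Sigma=Q_m\cup(T+Q_m)$, where $T=\{1,3,\ldots,2m-1\}$.
By Lemma~\ref{lem:rigid}, $\tau=1$, and we may assume that $H$ has index two in $C_m$.
As $H\cap N=E_m\cap N$, we have $H=\Ker(\eta\cdot\kappa\circ p)$ for a linear character $\kappa$ of $\pair_m$.

The stabilizer of $T$ is the group $S_m$ generated by the $b_{jl}$, and $\tau_T$ is the restriction of $\kappa$.
The piece of $T$ is thus $\sum_\lambda s_\lambda\otimes s_\lambda$ if $\kappa(b_{12})=1$, and $\sum_\lambda s_\lambda\otimes s_{\lambda'}$ otherwise.
It equals $\Delta$, so $\kappa(b_{12})=1$.
Conjugation by $f_T$ fixes $N$ and the $b_{jl}$, and multiplies each $a_j$ by the sign change on its pair.
We may therefore also assume $\kappa(a_j)=1$.
Then $H=E_m$, and the term of layer $m$ is $\Phi_m+\Psi$ or its image under $\diamond$.

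Now apply Proposition~\ref{prop:Dchars}.
If $m$ is even, $[(m),+]$ occurs in both $\Phi_m$ and $\Psi$, so there is no model.
If $m$ is odd, layer $m$ supplies all degenerate characters of one sign.
This determines the choice between $\Phi_k$ and $\Phi_k^\diamond$ whenever they differ.
\end{proof}

\section{Hecke realization and canonical bases}\label{sec:hecke}

\subsection{Integral obstructions in type $B$}

The classical quasiparabolic models in our range have canonical $W$-graphs on their natural lattices \cite[Theorem 7.3]{Zhang}.
In types $A$ and $D$ there are no other extendable models.
Theorem~\ref{thm:main}(iii) therefore follows from the next result.

\begin{theorem}\label{thm:obstruction}
Let $n\geq69$, and consider a model in Theorem~\ref{thm:B} that splits some $\Theta_k$ with $k\neq1$.
In every extendable realization, some natural lattice carries no integral $W$-graph.
\end{theorem}

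Zhang found an obstruction of this kind in $B_3$, using ranks modulo two \cite[Section 7]{Zhang}.
To work in all ranks we need conditions that pass to direct summands.
Write $L^s$ for the sublattice of $L$ fixed by $s$.

\begin{lemma}\label{lem:obstruction}
Let $J\subseteq S$, and let $L$ be a direct summand of the restriction to $W_J$ of a lattice that carries an integral $W$-graph.
\begin{enumerate}[label=(\roman*)]
\item The group $L/\sum_{s\in J}L^s$ is torsion-free.
\item Suppose $W=B_n$ and $J=\{s_0,s_1,s_2\}$. Let $F_j\subseteq L$ be the sublattice fixed by $J\setminus\{s_j\}$. Then
\[
 (s_0-s_2)L^{s_1}\cap(F_0+F_1+F_2)\subseteq F_0+s_0F_0+F_2+s_2F_2 .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Both statements are inherited by direct summands, so let $L$ be the whole lattice, with labels intersected with $J$.
Each $L^s$ is spanned by part of the basis, which proves (i).

For (ii), $F_j$ is spanned by the vertices whose label is contained in $\{s_j\}$.
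An element of $L^{s_1}$ is a sum $u+u_0+u_2$, where $u_j\in F_j$ and $u$ involves only the label $\{s_0,s_2\}$.
The vector $(s_0+1)u_0$ is fixed by both $s_0$ and $s_2$.
So $(s_0-s_2)u_0=(s_0-1)u_0$ lies in both $F_0+F_1$ and $F_0+s_0F_0$.
The same holds for $u_2$, with $0$ and $2$ exchanged.

By \eqref{eq:graph}, the vertices labelled $\es$ or $\{s_1\}$ cancel in $(s_0-s_2)u$.
That vector thus involves only the labels $\{s_0\}$, $\{s_2\}$, $\{s_0,s_1\}$, and $\{s_1,s_2\}$.
If it lies in $F_0+F_1+F_2$, the last two labels are absent, and it lies in $F_0+F_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
Complementing the labels of a $W$-graph and replacing $\omega(x,y)$ by $-\omega(y,x)$ gives a $W$-graph on the dual lattice, twisted by the Coxeter sign $\ee\delta$.
Natural lattices are self-dual, and each model in Theorem~\ref{thm:B} is stable under $\ee$.
So we may assume row type.
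By Lemma~\ref{lem:rigid}, the two data in the split layer are conjugate to $(H,\theta_k)$ and $(H,\ee\theta_k)$, where $H=H_{k,\phi}$.

Suppose first that we are not in the case $\phi=r$, $q=1$.
Write $t_{xy}=(x,y)$ and $\bar t_{xy}=f_{\{x,y\}}(x,y)$, and consider these reflections:
\[
\begin{array}{l|l}
 k=0,\ \phi=r& f_{\{1\}},\ \bar t_{23},\ \bar t_{45},\ \ldots,\ \bar t_{n-1,n}\\
 k\geq3\text{ odd},\ \phi=i& f_{\{2k\}},\ \text{and }t_{4j-3,4j-1},\ \bar t_{4j-2,4j}\text{ for }1\leq j\leq k/2\\
 k\text{ even},\ \phi=i+r& f_{\{n\}},\ \text{and }t_{4j-3,4j-1},\ \bar t_{4j-2,4j}\text{ for }1\leq j\leq k/2.
\end{array}
\]
In each row the reflections have disjoint supports, and they are simultaneously conjugate to $s_0,s_2,s_4,\ldots$.
None lies in $H$, but their product $g$ does, and $\ee(g)=-1$.
So for one of the two data, $\tau(g)$ differs from the Coxeter sign of $g$.

Let $E$ be the group generated by these reflections.
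The restriction to $E$ of that natural lattice has the direct summand $L=\Z E\otimes_{\Z(E\cap H)}\Z_\tau$.
Each generating reflection $s$ acts freely on $E/(E\cap H)$, so $L^s=(1+s)L$.
Hence $L/\sum_sL^s$ is the largest quotient on which $E$ acts by the Coxeter sign.
This quotient is $\Z/2$, contrary to Lemma~\ref{lem:obstruction}(i).

Now let $\phi=r$ and $q=1$, so that $H=C_k\times B_1$ and $\theta_k=1$.
Conjugate so that $\{1,2\}$ is a pair and $3$ is the tail.
The restriction of $\Z[B_n/H]$ to $B_3$ then has a summand $L$ isomorphic to the permutation lattice on six lines.
Its basis vectors $x_{jl}^\pm$, for $1\leq j<l\leq3$, correspond to the lines through the sum and the difference of the $j$th and $l$th coordinate vectors.
Put $y^\pm=x_{12}^\pm+x_{13}^\pm+x_{23}^\pm$ and $y_{jl}=x_{jl}^++x_{jl}^-$.
Orbit sums give
\[
 F_0=\langle y^+,y^-\rangle,\qquad
 F_1=\langle x_{23}^+,\ x_{23}^-,\ y_{12}+y_{13}\rangle,\qquad
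 F_2=\langle y_{12},\ y_{13}+y_{23}\rangle .
\]
The vector $x_{12}^+$ is fixed by $s_1$, and
\[
 (s_0-s_2)x_{12}^+=x_{12}^--x_{13}^+=-y^++x_{23}^++y_{12}\in F_0+F_1+F_2 .
\]
The sum of the coefficients of $x_{13}^\pm$ and $x_{23}^\pm$ is odd for this vector.
It is even on each of $F_0$, $s_0F_0$, $F_2$, and $s_2F_2$.
This contradicts Lemma~\ref{lem:obstruction}(ii).
\end{proof}

\subsection{A canonical Gelfand $W$-graph in every even type $D$}

\begin{theorem}\label{thm:graph}
Let $W=D_{2m}$ with $m\geq2$.
Put $\Psi^*=\Psi$ for odd $m$ and $\Psi^*=\Psi^\diamond$ for even $m$.
Then $\{\Phi_0,\ldots,\Phi_m,\Psi^*\}$ is a monomial model with quasiparabolic subgroups.
The natural lattice of each term deforms to a Hecke module with a bar operator and an integral canonical $W$-graph.
\end{theorem}

The character identity follows from Proposition~\ref{prop:Dchars}.
It is not new that $D_{2m}$ has a monomial model \cite{Caselli,CF}, and $\Psi$ is a summand of Kottwitz's involution module \cite{Kottwitz,BG}.
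For the terms $\Phi_k$, the quasiparabolic subgroups and canonical graphs are given in \cite{MZgraphs} for all ranks.
The subgroup for $\Psi$ is that of $\Phi_m$.
What remains is a canonical graph on the natural lattice of $(C_m,\eta)$; applying $\diamond$ then gives one for $\Psi^\diamond$.

We obtain it as a quotient of a module of twice the rank.
This device is modelled on the even double cover of \cite{RV}, and our bar operator adapts the one used in \cite{Marberg}.
At $v=1$ the larger module is $\Z[W/E_m]$, which Zhang uses as a single term when $m$ is odd.

Let $\ZZ$ be the conjugacy class of $z_0=a_1\cdots a_m$, whose centralizer is $C_m$.
Put $h(z)=(\ell(z)-m)/2$.
The involution $z_0$ is perfect, so $\ZZ$ is a quasiparabolic set \cite[Theorem 4.6]{RV}.
Thus, for $s\in S$, either $szs=z$ or $h(szs)=h(z)\pm1$, and every $z$ is reached from $z_0$ by height-increasing steps.
If $szs=z$, then $z$ sends the simple root $\alpha_s$ to $\pm\alpha_s$.

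Let $\mathcal B=\A[u]/(u^2-au-1)$, with bar involution $\bar u=u^{-1}=u-a$.
On the free module $M=\bigoplus_{z\in\ZZ}\mathcal Bm_z$, define
\begin{equation}\label{eq:module}
 T_sm_z=\begin{cases}
 m_{szs},&h(szs)>h(z),\\
 m_{szs}+am_z,&h(szs)<h(z),\\
 vm_z,&z\alpha_s=-\alpha_s,\\
 um_z,&z\alpha_s=\alpha_s.
 \end{cases}
\end{equation}

\begin{lemma}\label{lem:module}
These formulas define a Hecke module.
The $\mathcal B$-antilinear map with $\overline{m_z}=v^mT_z^{-1}m_z$ is a bar operator on it that fixes $m_{z_0}$.
\end{lemma}
\begin{proof}
By \cite[Theorem 7.1]{RV}, the Hecke relations hold if the last two cases are given a common scalar $v$ or $-v^{-1}$.
They also hold for the common scalar $u$, since $u\mapsto(v,-v^{-1})$ embeds $\mathcal B$ in $\A\times\A$.
Each relation can be checked on the orbits of a subgroup $\langle s,t\rangle$.
So it suffices to examine orbits on which both scalars appear.

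If $st$ has order three, there are no such orbits.
Otherwise some $z$ would fix one root of the $A_2$ subsystem and negate another, although these roots are not orthogonal.
If $s$ and $t$ commute and $s$ fixes one point of the orbit, then $s$ fixes all its points, with the same scalar.
So an orbit with both scalars is a single point, where $T_s$ and $T_t$ commute.

Next we check that $\overline{T_sm_z}=T_s^{-1}\overline{m_z}$.
If $h(szs)>h(z)$, then $T_{szs}=T_sT_zT_s$, and
\[
 \overline{m_{szs}}=v^mT_s^{-1}T_z^{-1}T_s^{-1}m_{szs}=T_s^{-1}\overline{m_z}.
\]
The opposite case follows from this and the quadratic relation.
If $szs=z$, then $T_s$ commutes with $T_z$ and acts on $m_z$ by a scalar that the bar inverts.

Finally, $T_{z_0}m_{z_0}=v^mm_{z_0}$, so $m_{z_0}$ is fixed.
Since it generates $M$, the map is an involution.
\end{proof}

Adjoin a generator $*$ to $S$ and let $T_*$ act by $u$.
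This makes $M$ a Hecke module for $W\times A_1$.
It has the $\A$-basis $m_x=u^jm_z$, indexed by $x=(z,j)\in\ZZ\times\{0,1\}$, and we put $h(x)=h(z)+j$.
Each $s\in S\cup\{*\}$ defines an involution $x\mapsto sx$ of the index set such that
\begin{equation}\label{eq:cover}
 T_sm_x=\begin{cases}m_{sx},&h(sx)=h(x)+1,\\ m_{sx}+am_x,&h(sx)=h(x)-1,\\ vm_x,&sx=x.\end{cases}
\end{equation}
Every $m_x$ is obtained from $m_{z_0}$ by applying $h(x)$ generators, and each generator raises heights by at most one.
So the bar operator is unitriangular, and there is a canonical basis $\cc_x=\sum_yp_{y,x}m_y$.
Let $\mu(y,x)$ be the coefficient of $v^{-1}$ in $p_{y,x}$.

\begin{lemma}\label{lem:cover}
The basis $\{\cc_x\}$ is a $(W\times A_1)$-graph, with labels $I(x)=\{s:h(sx)>h(x)\}$ and weights $\omega(x,y)=\mu(y,x)+\mu(x,y)$.
\end{lemma}
\begin{proof}
We follow the argument of \cite{KL,Marberg}, using only \eqref{eq:cover}.
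A bar-invariant element of $\sum_y\Z[v^{-1}]m_y$ equals $\sum_yn_y\cc_y$, where $n_y$ is the constant term of its coefficient of $m_y$.
The operators $T_s+v^{-1}$ and $T_s-v$ are bar-invariant.
Reading off constant terms gives
\begin{align}
 (T_s+v^{-1})\cc_x&=\cc_{sx}+\sum_{s\notin I(y)}\mu(y,x)\cc_y&&\text{if }s\in I(x),\label{eq:up}\\
 (T_s-v)\cc_x&=-\sum_{s\in I(y)}\mu(y,x)\cc_y&&\text{if }sx=x.\label{eq:fixed}
\end{align}

We show by induction on $h(x)$ that $T_s\cc_x=v\cc_x$ when $s\notin I(x)$.
If $h(sx)<h(x)$, this follows from \eqref{eq:up} for $sx$, because $(T_s-v)(T_s+v^{-1})=0$.
If $sx=x$, apply $T_s+v^{-1}$ to \eqref{eq:fixed}.
The left side vanishes.
The vectors $(T_s+v^{-1})\cc_y$ with $s\in I(y)$ are linearly independent, since they have distinct leading terms $\cc_{sy}$.
So the right side of \eqref{eq:fixed} is zero.

Now let $s\in I(x)\setminus I(y)$.
Comparing coefficients of $m_x$ in $T_s\cc_y=v\cc_y$ gives $p_{sx,y}=vp_{x,y}$.
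Hence $\mu(x,y)$ is $1$ if $y=sx$, and $0$ otherwise.
With this, \eqref{eq:up} becomes \eqref{eq:graph}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
The $v$-eigenspace of $T_*$ is $(u+v^{-1})M$.
It is a bar-stable submodule, and by Lemma~\ref{lem:cover} it is spanned by the vectors $\cc_{(z,1)}$.
The quotient $M^-$ is the module \eqref{eq:module} with $u=-v^{-1}$.
The images of the $\cc_{(z,0)}$ form its canonical basis, because this substitution introduces only negative powers of $v$.
The subgraph on the vertices $(z,0)$ is therefore an integral canonical $W$-graph for $M^-$.

It remains to identify the lattice at $v=1$.
There $sm_z=-m_z$ if $z\alpha_s=\alpha_s$, and $sm_z=m_{szs}$ otherwise.
Let $\Pi_z$ be the product, in the symmetric algebra, of the positive roots fixed by $z$.
Since $s$ permutes the positive roots other than $\alpha_s$, the polynomials $\Pi_z$ obey the same rule.
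So $C_m$ acts on $m_{z_0}$ as it acts on $\Pi_{z_0}=\prod_j(x_{2j-1}+x_{2j})$, namely by $\eta$.
The specialization is thus the natural lattice of $(C_m,\eta)$.
\end{proof}

\begin{example}
The graph of $M^-$ has $2^{m-1}(2m-1)!!$ vertices.
For $D_4$, the terms $\Phi_k$ have total degree $38$, and the six new vertices bring this to $44=\Gamma_{D_4}(1)$.
For $D_8$ the corresponding count is $16200+840=17040$.
When $4\mid n$ and $n\geq72$, Theorem~\ref{thm:D} shows that every monomial model of $D_n$ needs a datum that is not extendable.
The model of Theorem~\ref{thm:graph} uses just one.
\end{example}

\begin{thebibliography}{99}
\bibitem{Baddeley} R. W. Baddeley, Models and involution models for wreath products and certain Weyl groups, \emph{J. London Math. Soc.} (2) 44 (1991), 55--74.
\bibitem{BG} C. Bonnaf\'e and M. Geck, Conjugacy classes of involutions and Kazhdan--Lusztig cells, arXiv:1205.4092.
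\bibitem{Caselli} F. Caselli, Involutory reflection groups and their models, \emph{J. Algebra} 324 (2010), 370--393.
\bibitem{CF} F. Caselli and R. Fulci, Models and refined models for involutory reflection groups and classical Weyl groups, FPSAC 2010, \emph{DMTCS Proc.} AN (2010), 215--226.
\bibitem{GM} C. Godsil and K. Meagher, Multiplicity-free permutation representations of the symmetric group, \emph{Ann. Comb.} 13 (2010), 463--490.
\bibitem{IRS} N. F. J. Inglis, R. W. Richardson, and J. Saxl, An explicit model for the complex representations of $S_n$, \emph{Arch. Math.} 54 (1990), 258--259.
\bibitem{KL} D. Kazhdan and G. Lusztig, Representations of Coxeter groups and Hecke algebras, \emph{Invent. Math.} 53 (1979), 165--184.
\bibitem{Kottwitz} R. E. Kottwitz, Involutions in Weyl groups, \emph{Represent. Theory} 4 (2000), 1--15.
\bibitem{Lu} D. Lu, \emph{Quasiparabolic subgroups of Coxeter groups and their Hecke algebra module structures}, Ph.D. thesis, California Institute of Technology, 2017.
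\bibitem{Macdonald} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.
\bibitem{Marberg} E. Marberg, Bar operators for quasiparabolic conjugacy classes in a Coxeter group, \emph{J. Algebra} 453 (2016), 325--363.
\bibitem{MZgraphs} E. Marberg and Y. Zhang, Gelfand $W$-graphs for classical Weyl groups, \emph{J. Algebra} 609 (2022), 292--336.
\bibitem{MZperfect} E. Marberg and Y. Zhang, Perfect models for finite Coxeter groups, \emph{J. Pure Appl. Algebra} 227 (2023); arXiv:2201.00748.
\bibitem{RV} E. M. Rains and M. J. Vazirani, Deformations of permutation representations of Coxeter groups, \emph{J. Algebraic Combin.} 37 (2013), 455--502.
\bibitem{Stembridge} J. R. Stembridge, Multiplicity-free products of Schur functions, \emph{Ann. Comb.} 5 (2001), 113--121.
\bibitem{Turek} P. Turek, Multiplicity-free induced characters of symmetric groups, \emph{Trans. Amer. Math. Soc.} 377 (2024); numbering as in arXiv:2309.07761.
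\bibitem{Wildon} M. Wildon, Multiplicity-free representations of symmetric groups, \emph{J. Pure Appl. Algebra} 213 (2009), 1464--1477.
\bibitem{Zhang} Y. Zhang, Quasiparabolic Gelfand models for finite irreducible Coxeter groups and their canonical Hecke structures, arXiv:2609.15235 (2026).
\end{thebibliography}
\end{document}
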